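# A short proof that the simplex code minimizes coverage depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross, Grunbaum, Bertuzzo, Yaakobi and Ravagnani proved that the expected number of independent samples needed to span $\mathbb F_q^k$ is smallest exactly when the samples are uniform on projective space. Hence the simplex code is the unique optimal code with its parameters for the coverage depth problem. We prove this theorem, including its equality case, from one first-step recursion and the arithmetic–harmonic mean inequality. A second short induction gives their optimality theorems for Hamming and first-order Reed–Muller codes without log-concavity. It also shows that all three families maximize the probability of recovery for every number of reads.

## 1. Introduction

Let $X$ be a $k$-dimensional vector space over $\mathbb F_q$. A *line* is a one-dimensional subspace, and $X$ has $N=(q^k-1)/(q-1)$ lines.

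Let $p$ be a probability distribution on $X$ whose support spans $X$. Write $e(p)$ for the expected number of independent samples from $p$ needed to span $X$. It is finite, being at most the expected time to see every vector of the support.

For a matrix $G$, let $p_G$ be the distribution of a uniformly chosen column. If $G$ is a generator matrix of an $[n,k]_q$ code, let $T_G$ be the number of samples from $p_G$ needed to span $\mathbb F_q^k$. The *coverage depth problem* [1, 2] asks which codes minimize $\mathbb E\,T_G=e(p_G)$. Put
$$
c_k=\sum_{j=0}^{k-1}\frac{q^k-1}{q^k-q^j}.
$$

The main theorem is the following [3, Theorem IV.1 and its corollary].

**Theorem A.** *Let $k\ge1$, and let $p$ be a distribution whose support spans $X$. Then $e(p)\ge c_k$. Equality holds if and only if $p(0)=0$ and $p(L)=1/N$ for every line $L$.*

*Consequently, the minimum coverage depth of an $[N,k]_q$ code is $c_k$, and up to monomial equivalence only the simplex code attains it.*

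### Previous work

MDS codes are optimal whenever they exist, as shown by Bar-Lev, Sabary, Gabrys and Yaakobi [1]. Bertuzzo, Ravagnani and Yaakobi [2] computed the coverage depth of the simplex code and conjectured that it is optimal. The conjecture was proved independently by Gross et al. [3] and by Kong, Elishco, Wang and Duman [4].

The proof in [3] follows the random flag $V_0<V_1<\dots<V_k$ of successive spans. It has four steps:

1. Express $e(p)$ as a sum over all flags.
2. Prove $\mathbb E\,p(V_j)\ge(q^j-1)/(q^k-1)$ by induction, using the transition probabilities of the flag and Cauchy–Schwarz.
3. Apply Jensen's inequality at each level.
4. Analyse equality at levels $0$ and $1$.

The paper [4] also decomposes the expectation along this flag, and [3] describes its proof as similar. An unpublished proof by Jin and Janzer is mentioned in [3]; I have not seen it.

Gross et al. also prove that first-order Reed–Muller codes and Hamming codes minimize $\mathbb E\,T_G$ [3, Theorems V.1 and VI.1]. Their Hamming proof uses the log-concavity of matroid basis polynomials [5] and averaging over the general linear group.

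### What is new

The main contribution is the proof of Theorem A in Section 2. The observation behind it is that $(1-p(0))\,e(p)$ satisfies an exact recursion in the dimension, and the coefficients of this recursion sum to the left side of Nesbitt's inequality. So no flag formula and no estimate of the intermediate spans is needed. A single elementary inequality gives both the bound and the equality case.

Sections 3 and 4 are independent of Section 2. They prove the other optimality theorems of [3] in a stronger form.

**Theorem B.** *Let $G$ generate a $q$-ary simplex code, a first-order Reed–Muller code, a Hamming code, or the (nonzero) dual of a first-order Reed–Muller code. Let $A$ generate any $q$-ary linear code of the same length and dimension. Then*
$$
\Pr(T_A\le t)\le\Pr(T_G\le t)\qquad\text{for every }t\ge0.
$$
*In particular, $\mathbb E\,T_A\ge\mathbb E\,T_G$.*

To my knowledge, this statement for every $t$ has not appeared before. None of the cited results is used in the proofs. The separate results of [3] on random codes are not discussed here.

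### Credit for ideas

Passing to the quotient by one sampled vector is not new. It is used in [3] to deduce the Reed–Muller theorem from Theorem A, though not to prove Theorem A. Ellis, Ivan and Leader [6] and van der Pol, Walsh and Wigal [7] use it to count independent sets and bases.

The inequalities (3) and (5) below are essentially known when $t=r$, that is, for the probability of linear independence. See [6, Theorems 2 and 5], and [8] for transitive matroids. That case is the one needed for the two dual families in Theorem B.

Section 3 takes a maximizing distribution and then its heaviest line. This device is used for bases in [7, Section 4] and belongs to the method of Motzkin and Straus [9]. Our addition is an induction hypothesis that tracks the mass at zero. It covers all $t$ and $r$ and removes the computation of the extremal value.

## 2. Proof of Theorem A

We use the classical inequality of Nesbitt in $N\ge2$ variables. If $w_1,\dots,w_N\ge0$ have sum $s$ and each $w_i<s$, then
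$$
\sum_i\frac{w_i}{s-w_i}
= s\sum_i\frac1{s-w_i}-N
\ \ge\ \frac{N^2}{N-1}-N=\frac N{N-1}. \tag{1}
$$
This is the arithmetic–harmonic mean inequality for the numbers $s-w_i$, whose sum is $(N-1)s$. Equality holds if and only if all the $w_i$ are equal.

For a line $L$, let $p/L$ denote the distribution of $x+L$ in $X/L$ when $x$ has distribution $p$.

**The bound.** Put $s=1-p(0)$. We prove by induction on $k$ that
$$
s\,e(p)\ge c_k .
$$
For $k=1$ we have $e(p)=1/s$ and $c_1=1$.

Let $k\ge2$, and put $w_L=p(L\setminus\{0\})$, so that $\sum_Lw_L=s$. If the first sample is zero, the process starts afresh. If it spans $L$, it remains to span $X/L$ with samples from $p/L$. Hence
$$
e(p)=1+(1-s)\,e(p)+\sum_Lw_L\,e(p/L).
$$
The support of $p/L$ spans $X/L$, and its mass away from zero is $s-w_L>0$. The induction hypothesis and (1) therefore give
$$
s\,e(p)=1+\sum_Lw_L\,e(p/L)
\ \ge\ 1+c_{k-1}\sum_L\frac{w_L}{s-w_L}
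\ \ge\ 1+\frac N{N-1}\,c_{k-1}=c_k. \tag{2}
$$
The last identity holds term by term: multiplication by $N/(N-1)=(q^k-1)/(q^k-q)$ turns the $j$-th term of $c_{k-1}$ into the $(j+1)$-th term of $c_k$.

**Equality.** If $e(p)=c_k$, then $s=1$. For $k\ge2$, equality in (2) also forces equality in (1), so every $w_L$ equals $1/N$.

Conversely, suppose that $p(0)=0$ and every line has mass $1/N$. Then every subspace of dimension $j<k$ has mass $(q^j-1)/(q^k-1)$. The expected wait to leave it is $(q^k-1)/(q^k-q^j)$, and these waits sum to $c_k$.

**Codes.** For a $k\times N$ generator matrix $G$, the equality condition on $p_G$ says that no column is zero and every line contains exactly one column. This defines the simplex matrix, up to permuting and rescaling its columns. $\qquad\blacksquare$

For example, let $q=k=2$, and let the three nonzero vectors have masses $a,b,c$ with sum $1$. Then
$$
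e(p)=1+\frac a{b+c}+\frac b{a+c}+\frac c{a+b},
$$
and the bound $e(p)\ge5/2$ is Nesbitt's original inequality.

## 3. A comparison lemma for ranks

Now let $p$ be any distribution on a finite-dimensional space $X$ over $\mathbb F_q$. Its support need not span. For integers $t\ge0$ and $r$, let $F_{t,r}(p)$ be the probability that $t$ independent samples from $p$ have rank at least $r$.

**Lemma.** *Let $p$ and $u$ be distributions on $X$. Suppose that $u$ is constant on $X\setminus\{0\}$ and that $p(0)\ge u(0)$. Then*
$$
F_{t,r}(p)\le F_{t,r}(u)\qquad\text{for all }t,r. \tag{3}
$$

*Proof.* We use induction on $t$, simultaneously for all $X,p,u,r$. The case $t=0$ is trivial. Put $z=u(0)$. If $z=1$ then $p=u$, so assume $z<1$.

Replacing zero vectors in a list by other vectors cannot lower its rank. Thus moving mass from $0$ to a nonzero vector cannot lower $F_{t,r}$, and we may assume $p(0)=z$. By compactness, we may further assume that $p$ maximizes $F_{t,r}$ among the distributions with mass $z$ at zero.

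Let $f_p(a)$ be the probability that $a$, together with $t-1$ independent samples from $p$, has rank at least $r$. Then
$$
F_{t,r}(p)=\sum_ap(a)f_p(a),\qquad
f_p(a)=\begin{cases}F_{t-1,r}(p)&\text{if }a=0,\\[2pt] F_{t-1,r-1}(p/\langle a\rangle)&\text{if }a\ne0.\end{cases} \tag{4}
$$

The function $F_{t,r}(p)$ is the polynomial $\sum p(x_1)\cdots p(x_t)$, summed over the tuples of rank at least $r$. By the product rule and the symmetry of the $t$ positions, its derivative with respect to $p(a)$ is $t f_p(a)$. Hence $f_p$ takes the same value at all nonzero vectors in the support of $p$. Otherwise, moving a little mass from one of them to another would increase $F_{t,r}$. Also, $f_u$ is constant on $X\setminus\{0\}$, because $u$ is invariant under invertible linear maps.

By the pigeonhole principle, some line $L$ satisfies
$$
p(L\setminus\{0\})\ge\frac{1-z}{N}=u(L\setminus\{0\}).
$$
Choose a nonzero $a\in L$ with $p(a)>0$. The pair $p/L,\ u/L$ satisfies the hypotheses of the lemma: $u/L$ is constant away from zero, and the masses at zero are $p(L)\ge u(L)$. Induction in $X/L$ gives $f_p(a)\le f_u(a)$, and induction in $X$ gives $f_p(0)\le f_u(0)$. Therefore
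$$
F_{t,r}(p)=zf_p(0)+(1-z)f_p(a)\le zf_u(0)+(1-z)f_u(a)=F_{t,r}(u).\qquad\blacksquare
$$

## 4. Proof of Theorem B

Let $M$ be one of the following $d\times n$ matrices, with $d\ge2$:

- the simplex matrix, with one nonzero column on each line of $\mathbb F_q^d$;
- the first-order Reed–Muller matrix, with columns $(1,v)$ for $v\in\mathbb F_q^m$, where $d=m+1$ and $n=q^m$.

We claim that every $d\times n$ matrix $B$ satisfies
$$
F_{t,r}(p_B)\le F_{t,r}(p_M)\qquad\text{for all }t,r. \tag{5}
$$
If $B$ has rank $d$, then $\Pr(T_B\le t)=F_{t,d}(p_B)$. So (5) proves Theorem B for the first two families.

**Simplex codes.** Multiply each sample from $p_M$ by an independent uniform nonzero scalar. This preserves ranks and produces the uniform distribution $u$ on $\mathbb F_q^d\setminus\{0\}$. Thus (5) is the lemma with $u(0)=0$.

**Reed–Muller codes.** We may assume $t\ge1$. We may also assume that $B$ has no zero column, since replacing one cannot lower the left side of (5). Let $u$ be uniform on all $n$ vectors of an $m$-dimensional space, so that $u(0)=1/n$.

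For a column $a$ of $M$, each coset of $\langle a\rangle$ contains exactly one vector with first coordinate $1$. Hence $p_M/\langle a\rangle$ is a copy of $u$. For a column $b$ of $B$, the distribution $p_B/\langle b\rangle$ has mass at least $1/n$ at zero. By the lemma and the identities (4), which hold for every distribution,
$$
F_{t,r}(p_B)=\sum_{b\ne0}p_B(b)\,F_{t-1,r-1}(p_B/\langle b\rangle)\le F_{t-1,r-1}(u)=F_{t,r}(p_M).
$$
This proves (5). Conditioning on the first sample also gives the optimal value found in [3]:
$$
\mathbb E\,T_M=1+e(u)=1+\sum_{j=0}^{m-1}\frac{q^m}{q^m-q^j}=m+1+\sum_{i=1}^m\frac1{q^i-1}.
$$

**Hamming codes and dual Reed–Muller codes.** These are the codes with parity-check matrix $M$. Let $A$ generate any $[n,n-d]_q$ code, and let $B$ be a $d\times n$ parity-check matrix of it.

We use the standard duality that also appears in [2, 3]. The columns of $A$ indexed by a set $S$ span $\mathbb F_q^{n-d}$ if and only if no nonzero codeword vanishes on $S$. This holds if and only if the columns of $B$ indexed by the complement of $S$ are linearly independent.

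Let $\pi_{t,j}$ be the probability that the set of indices missed by the first $t$ reads equals a prescribed set of size $j$. It depends only on $n$, $t$ and $j$. The number of $j$-sets of indices whose columns in $B$ are independent is $n^jF_{j,j}(p_B)/j!$. Hence
$$
\Pr(T_A\le t)=\sum_{j=0}^d\pi_{t,j}\,\frac{n^j}{j!}\,F_{j,j}(p_B).
$$
By (5), the choice $B=M$ maximizes every term.

Finally, the statement about expectations follows in all four cases from $\mathbb E\,T=\sum_{t\ge0}\Pr(T>t)$. $\qquad\blacksquare$
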